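\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The LCS formula beyond type $A$]%
{Holonomy Lie algebras and the LCS formula\\ beyond subarrangements of $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima-Filho and Schenck expressed the ranks $\phi_k$ of the lower central
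series quotients of a graphic arrangement group in terms of the complete
subgraphs. We show that their formula has a counterpart for every
arrangement. It is always a lower bound for $\phi_k$, and it is exact in all
degrees once it is exact up to an explicit degree, which is optimal.
The formula holds, over $\Z$, for all unimodular arrangements. It holds for
a subarrangement of $A_n$, $D_n$ or $E_n$ precisely when no $D_4$ subsystem
contributes eleven or more hyperplanes. We also obtain an LCS formula for
the subarrangements of $B_n$ whose signed graphs avoid a finite list of
induced subgraphs on at most four vertices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be the complement of a central arrangement $\A$ of complex
hyperplanes. Put $G_1=\pi_1(X)$ and $G_{k+1}=[G_k,G_1]$. The {\em LCS ranks}
$\phi_k=\operatorname{rank}G_k/G_{k+1}$ are recorded by the series
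\[
U_\A(t)=\prod_{k\ge1}(1-t^k)^{\phi_k}.
\]
For a polynomial $\kappa(x)=\sum\kappa_sx^s$, set
\begin{equation}
\label{eq:Lambda}
\Lambda_\kappa(t)=\prod_{j\ge1}(1-jt)^{\sum_{s\ge j}(-1)^{s-j}\binom sj\kappa_s};
\end{equation}
the constant term of $\kappa$ plays no role. Extending Kohno's computation
\cite{K85} for braid arrangements, Lima-Filho and Schenck \cite{LS} proved a
conjecture of \cite{SS}: if $\A$ is the arrangement of a graph with
$\kappa_s$ complete subgraphs on $s+1$ vertices, then $U_\A=\Lambda_\kappa$.
Koberda and Suciu \cite{KS} recently showed that for such $\A$ the groups
$G_k/G_{k+1}$ are torsion-free. Our aim is to remove the hypothesis that
$\A$ comes from a graph.

We regard the hyperplanes as points of the dual projective space. Flats of
rank two and three are {\em lines} and {\em planes}, and a line is {\em long}
if it has at least three points. A subset of $\A$ is {\em closed}
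(line-closed in \cite{F}) if it contains the line through any two of its
points. We write $\overline Y$ for the smallest closed set containing $Y$.
An arrangement $\B$ is {\em supersolvable} if it has a chain of flats
\begin{equation}
\label{eq:chain}
\emptyset=\B_0\subset\B_1\subset\dots\subset\B_r=\B,\qquad
\operatorname{rank}\B_i=i,
\end{equation}
such that the line through any two points of $\B_i\setminus\B_{i-1}$ meets
$\B_{i-1}$; see \cite{BEZ}.

\begin{defn}
\label{defn:complete}
A nonempty closed set $T\subseteq\A$ is {\em complete of rank $r$} if its
points and lines can be identified with those of a supersolvable arrangement
\eqref{eq:chain} which is spanned by $D=\B_r\setminus\B_{r-1}$. Put
\[
\kappa_T(x)=\sum_{Y\subseteq D,\ \overline Y=T}x^{|Y|},\qquad
\kappa_\A=\sum_{T\text{ complete}}\kappa_T,
\]
and let $\rho(\A)$ be the largest rank of a complete set. Define integers
$\psi_k$ by $\prod(1-t^k)^{\psi_k}=\Lambda_{\kappa_\A}(t)$.
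\end{defn}

Neither $r$ nor $\kappa_T$ depends on the choices made (\S\ref{sec:main}).
The basic example is a {\em braid set} of rank $s$: a closed set whose
points and long lines are the edges and triangles of $K_{s+1}$. It has
$\kappa_T=x^s$. We say that a formula for $U_\A$ {\em holds over $\Z$} if,
in addition, the integral holonomy Lie algebra $\h=\bigoplus\h_k$ is
torsion-free. In that case $G_k/G_{k+1}\simeq\h_k$ is free abelian for
all $k$.

\begin{thm}[General LCS formula]
\label{thm:main}
Let $\A$ be any arrangement, and $\rho=\rho(\A)$.
\begin{description}
\item[a] $\phi_k\ge\psi_k$ for all $k$.
\item[b] $U_\A=\Lambda_{\kappa_\A}$ if and only if $\phi_k=\psi_k$ for
$k\le\rho+1$. If moreover $\h_k$ is torsion-free for $k\le\rho+1$, then the
formula holds over $\Z$.
\item[c] For no value of $\rho\ge2$ can $\rho+1$ be replaced by $\rho$
in {\bf b}.
\end{description}
\end{thm}

For a large class of arrangements the criterion becomes combinatorial. Call
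$\A$ {\em locally graphic} if its flats of rank at most three are graphic
matroids. Let $D_4^-$ be the reflection arrangement $D_4$ with one of its
twelve hyperplanes removed.

\begin{thm}
\label{thm:local}
Let $\A$ be locally graphic, with $\kappa_s$ braid sets of rank $s$. Then
$U_\A=\Lambda_\kappa$ if and only if no subarrangement of $\A$ is isomorphic
to $D_4^-$, and in that case the formula holds over $\Z$. In particular:
\begin{description}
\item[a] It holds for every unimodular arrangement, that is, every
arrangement whose matroid is regular.
\item[b] It holds for a subarrangement of $A_n$, $D_n$ or $E_n$ if and only
if each subsystem of type $D_4$ has at most ten of its hyperplanes in $\A$.
\end{description}
\end{thm}

\begin{example}
The roots of height at most three in $D_4$ give the arrangement
\[
z_0\prod_{i=1}^3z_i(z_0+z_i)\prod_{1\le i<j\le3}(z_0+z_i+z_j)=0,
\]
which has $\kappa=10x+9x^2+3x^3$. Theorem~\ref{thm:local} yields
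$U_\A(t)=(1-t)(1-3t)^3$. The Poincar\'e polynomial is
$P(X,t)=(1+t)(1+3t)^3$, so $U_\A(t)=P(X,-t)$. Yet $H^*(X)$ is not Koszul,
by Hultman \cite{Hu}. In rank three the identity $U_\A(t)=P(X,-t)$ does force
the Koszul property \cite{PY}, so that result does not extend to rank four.
\end{example}

A subarrangement of $B_n$ is a signed graph $\Sigma$, with a loop $\ell_i$
for the hyperplane $z_i=0$ and an edge $t^\pm_{ij}$ for $z_i=\pm z_j$. A pair
of vertices is {\em empty}, {\em single} or {\em double} according to the
number of edges joining it. A {\em clique} is a nonempty set $V$ of vertices
with no empty pair. It is {\em coherent} if every cycle of single edges in
$V$ has an even number of negative edges. A {\em hub} of $V$ is a vertex of
$V$ which has a loop and is doubly joined to all the others. The remaining
vertices of $V$ fall into {\em blocks}, the connected components for the
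single edges. The {\em type} of $V$ is $(\lambda,h;p_1,\dots,p_c)$, where $h$
is the number of hubs, $p_1\ge\dots\ge p_c$ are the block sizes, and
$\lambda$ is $1$ if every vertex of $V$ has a loop and $0$ otherwise. We call
the following types {\em tame}:
\[
\begin{array}{l|l}
\tau&\kappa_\tau(x)\\ \hline
(\lambda,h;p)&(1+x)^\lambda\,x^{p-1}(2x+x^2)^h\\
(1,h;\emptyset)&(1+x)(2x+x^2)^{h-1}\\
(0,0;p,q)&2x^{p+q-1}\\
(0,0;1,1,1)&4x^2+x^3
\end{array}
\]

\begin{thm}[Signed graphic LCS formula]
\label{thm:B}
There are series $\beta_\tau(t)$, depending only on the type $\tau$, such
that every subarrangement $\Sigma$ of $B_n$ satisfies
\[
U_\Sigma(t)=\prod_{V\text{ \rm coherent clique}}\beta_{\tau(V)}(t).
\]
If $\tau$ is tame, then $\beta_\tau=\Lambda_{\kappa_\tau}$. If the coherent
cliques on at most four vertices are tame, then all coherent cliques are
tame, and $U_\Sigma=\Lambda_\kappa$ holds over $\Z$ with
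$\kappa=\sum_V\kappa_{\tau(V)}$.
\end{thm}

The last hypothesis holds, for instance, whenever the double pairs form no
cycle of length three or four. For an ordinary graph all cliques have type
$(0,0;p)$, and we recover the formula of \cite{LS}.

\begin{example}
On four vertices take all loops, all positive edges, and the negative edges
$12$, $23$, $34$. Summing over the fifteen cliques gives
$\kappa=13x+18x^2+12x^3+3x^4$, so $U_\Sigma(t)=(1-t)(1-4t)^3$.
\end{example}

\subsection{Other LCS formulas}
By Falk--Randell \cite{FR} and Terao \cite{T}, a supersolvable arrangement
\eqref{eq:chain} satisfies
\begin{equation}
\label{eq:FR}
U_\B(t)=P(X,-t)=\prod_{i=1}^r\bigl(1-|\B_i\setminus\B_{i-1}|\,t\bigr).
\end{equation}
This is the only LCS formula used in our proofs. Jambu and Papadima
\cite{JP1,JP2} extended the product formula to hypersolvable arrangements,
which have the same lines as supersolvable ones. The first equality in
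\eqref{eq:FR} holds whenever $H^*(X)$ is Koszul \cite{SY}, and Koszul examples
which are not supersolvable appear in \cite{LLM}.

Papadima and Suciu \cite{PS} call $\A$ decomposable if $\h_3$ comes entirely
from the lines, and prove that the same is then true of all $\h_k$, $k\ge2$.
Their LCS formula is the case $\rho\le2$ of Theorem~\ref{thm:main}{\bf b}.
L\"ofwall \cite{L1,L2} extended their decomposition to families of closed
subarrangements with no long line in common. Complete sets may overlap in any
rank, as the complete subgraphs of a graph do. For signed graphs, $\phi_3$
is studied by Guo and Torielli \cite{GT}.

\begin{remark}
Koberda and Suciu \cite{KS} derive their integral graphic formula from an
embedding of $\pi_1(X)$ in a product of pure braid groups. Each of
Theorems~\ref{thm:local} and \ref{thm:B} contains that integral formula. We
work only with the lower central series, and do not extend the embedding.
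\end{remark}

\subsection{The holonomy Lie algebra}
Let $\h=\h_\A$ be the graded Lie algebra over $\Z$ generated in degree one by
the points of $\A$, with relations
\[
\Bigl[x,\sum_{y\in L}y\Bigr]=0\qquad(L\text{ a line},\ x\in L).
\]
In particular, two points commute unless their line is long. There is a
natural surjection $\h\to\bigoplus G_k/G_{k+1}$, which becomes an isomorphism
over $\Q$ by Kohno's theorem \cite{K83}; see \cite{PS} for the integral
statement. Thus $\phi_k=\operatorname{rank}\h_k$, and the surjection is an
isomorphism if $\h$ is torsion-free. For any $\B\subseteq\A$, the
presentation shows that $\h_\B$ is the quotient of $\h_\A$ by the ideal
generated by $\A\setminus\B$.

\section{Splitting $\h$ along closed sets}
\label{sec:split}

Everything in this section is valid both for $\h$ and for $\h\otimes\Q$. If
$R$ is closed, the relations of $\h_R$ are among those of $\h$. So $\h_R$ is a
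subalgebra of $\h$, and killing the points outside $R$ gives a retraction
$\pi_R\colon\h\to\h_R$.

\begin{defn}
A {\em monomial} is an iterated bracket of points, and its {\em support} is
the closure of its set of letters. Let $\h^S$ be the span of the monomials
with support $S$. A monomial $[x_k,[\dots,[x_2,x_1]\dots]]$ is {\em strict} if
$x_{i+1}\notin\overline{\{x_1,\dots,x_i\}}$ for all $i<k$.
\end{defn}

The second assertion below is due to \cite{LS} for graphs and to
\cite{L1,L2} in general.

\begin{lem}
\label{lem:split}
We have $\h=\bigoplus_S\h^S$, summed over the closed sets. If $R$ is closed,
then $\ker\pi_R=\bigoplus_{S\not\subseteq R}\h^S$ is the subalgebra generated
by $\A\setminus R$.
\end{lem}

\begin{proof}
The map $\pi_R$ is the identity on $\h^S$ if $S\subseteq R$, and is zero on
$\h^S$ otherwise. Given a relation $\sum w_S=0$ with $w_S\in\h^S$ not all
zero, choose $S$ minimal with $w_S\ne0$. Applying $\pi_S$ gives a
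contradiction, so the sum is direct.

If $t\in R$ and $y\notin R$, their line $L$ meets $R$ only in $t$, and
\begin{equation}
\label{eq:replace}
[y,t]=-\sum_{y'\in L\setminus\{y,t\}}[y,y'].
\end{equation}
Hence the subalgebra generated by $\A\setminus R$ is an ideal, and so equals
$\ker\pi_R$.
\end{proof}

\begin{lem}
\label{lem:strict}
As an ideal of $\h_S$, the piece $\h^S$ is generated by the strict monomials
with support $S$.
\end{lem}

\begin{proof}
Let $I^S\subseteq\h^S$ be the ideal of $\h_S$ which they generate. The sum of
the $I^S$ contains all points, so it suffices to show that it is stable under
each $\ad x$. If $x\in T$, then $[x,I^T]\subseteq I^T$. If $x\notin T$, put
$S=\overline{T\cup\{x\}}$ and
\[
Y=\{y\notin T\mid\overline{T\cup\{y\}}=S\},\qquad
N=\{w\in\h^T\mid[y,w]\in I^S\text{ for all }y\in Y\}.
\]
Then $N$ contains the strict monomials with support $T$. For $w\in N$,
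$t\in T$ and $y\in Y$, equation \eqref{eq:replace} gives
\[
[y,[t,w]]=[t,[y,w]]-\sum_{y'}\bigl([y,[y',w]]-[y',[y,w]]\bigr).
\]
Each $y'$ belongs to $Y$, since $y$ and $y'$ span the same line with $t$. So
the right side lies in $I^S$. Thus $N$ is an ideal of $\h_T$, and
$[x,I^T]\subseteq I^S$.
\end{proof}

\begin{lem}
\label{lem:delete}
Let $R$ be closed, and let $\g$ be the quotient of $\h$ by an ideal generated
by monomials. Suppose the elements of a set $W\subseteq\h_R$ commute in $\g$
with all points outside $R$. Then the ideal of $\g$ generated by $W$ lies in
the image of $\h_R$, and meets the image of $\ker\pi_R$ in zero.
\end{lem}

\begin{proof}
The retraction $\pi_R$ descends to $\g$, so $\g=K\oplus\g_R$, where $K$ and
$\g_R$ are the images of $\ker\pi_R$ and $\h_R$. The centralizer of the ideal
$K$ is an ideal, and it contains $W$ by Lemma~\ref{lem:split}. Hence the ideal
of $\g_R$ generated by $W$ commutes with $K$, and is already an ideal of $\g$.
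\end{proof}

\section{Main Theorem}
\label{sec:main}

By the {\em series} of a graded abelian group $M$ we mean
$\prod(1-t^k)^{\operatorname{rank}M_k}$.

\begin{lem}
\label{lem:ss}
Let $\B$ be supersolvable as in \eqref{eq:chain}, and
$D=\B\setminus\B_{r-1}$.
\begin{description}
\item[a] Every closed subset of $\B$ is a flat.
\item[b] The points of $D$ generate a free Lie algebra. For a flat
$F\not\subseteq\B_{r-1}$, the piece $\h^F$ is spanned by the monomials in $D$
whose letters span $F$.
\item[c] Every flat $F$ with $\h^F\ne0$ is complete.
\end{description}
\end{lem}

\begin{proof}
Induct on $r$. Let $R$ be closed, so that $R'=R\cap\B_{r-1}$ is a flat, and
suppose $d\in R\cap D$. Another point $d'\in D$ lies in $R$ exactly when the
line $dd'$ meets $\B_{r-1}$ inside $R'$, that is, when $d'$ is in the span of
$R'$ and $d$. This proves {\bf a}.

By Lemma~\ref{lem:split}, $D$ generates $\ker\pi_{\B_{r-1}}$. By
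\eqref{eq:FR} this kernel has series $1-|D|t$. The free Lie algebra on $D$ is
torsion-free with the same series, so it maps isomorphically to the kernel.
Now {\bf b} follows from Lemma~\ref{lem:split}.

For {\bf c} we may assume $F\not\subseteq\B_{r-1}$. Then $F\cap D$ spans $F$ by
{\bf b}, and the distinct flats among the $F\cap\B_i$ form a chain
\eqref{eq:chain} for $F$.
\end{proof}

In the free Lie algebra on $s$ letters, the monomials which use every letter
span a direct summand. By inclusion--exclusion its series is
$\prod_j(1-jt)^{(-1)^{s-j}\binom sj}=\Lambda_{x^s}(t)$. Therefore, if $T$ is
complete of rank $r$, then
\begin{equation}
\label{eq:piece}
\h^T\text{ is free abelian, begins in degree $r$, and has series }
\Lambda_{\kappa_T}.
\end{equation}
In particular $r$ and $\kappa_T$ depend only on $T$. By
Lemma~\ref{lem:ss}{\bf a}, every strict monomial with support $T$ has degree
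exactly $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:split} and \eqref{eq:piece},
\[
\phi_k=\psi_k+\sum_{S\text{ not complete}}\operatorname{rank}\h^S_k,
\]
which gives {\bf a}.

For {\bf b}, suppose that $\h^S\otimes\Q\ne0$ for some $S$ which is not
complete. By Lemma~\ref{lem:strict} there is a strict monomial, nonzero over
$\Q$, whose support is not complete. Take one of least degree $k$, say
$[x,w]$. Then $w$ is a nonzero strict monomial, so its support is complete, of
rank $k-1$. Hence $k\le\rho+1$ and $\phi_k>\psi_k$. Under the additional
hypothesis in {\bf b}, the groups $\h^S_k$ themselves vanish when $S$ is not
complete and $k\le\rho+1$, and the same argument applies over $\Z$.

For {\bf c}, fix $n\ge3$. Any finite set of points spanning a rational
projective space extends to a supersolvable one: choose a hyperplane, adjoin
its intersections with the lines joining the points off it, and continue
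inside the hyperplane. Let $D=\{e_1,\dots,e_n\}$ be the standard basis of
$\Q^n$, and let $W$ be the subspace of vectors with coordinate sum zero. Pick
$b\in W$ with no zero coordinate, and a supersolvable set $H$ of points of $W$
containing $b$ and all $e_i-e_j$. Then $\B=H\cup D$ is supersolvable, with
$\B_{n-1}=H$. The line of $\B$ through $e_1$ and $b$ has two points. Add a
generic point $p$ on it, and put $\A=\B\cup\{p\}$ and $L=\{e_1,b,p\}$.

The point $p$ commutes with every point outside $L$. By
Lemma~\ref{lem:delete} the kernel of $\h_\A\to\h_\B$ lies in $\h_L$, so it is
$\Z p\oplus\h^L$, and
\[
U_\A(t)=U_\B(t)\,\frac{1-2t}{1-t}.
\]
The matroid $\B$ is connected, since $D\cup\{b\}$ is a spanning circuit. So
$1-t$ is a simple factor of $U_\B$, by \eqref{eq:FR} and the positivity of
Crapo's beta invariant \cite{Cr}. Thus $U_\A(1)\ne0$, and \eqref{eq:FR} shows
that $\A$ is not complete.

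Consider a nonzero monomial of $\h_\A$ whose support is not contained in $L$.
It remains nonzero in $\h_\B$, so its letters lie in $\B$ and span a complete
flat $F$ of $\B$. If $F$ does not contain both $e_1$ and $b$, then $F$ is
closed in $\A$, and is the support. If it contains both, then $F$ is spanned
by points of $D$ by Lemma~\ref{lem:ss}{\bf b}. The choice of $b$ then forces
$F=\B$, so the support is $\A$ and the degree is at least $n$.

It follows that $\phi_k=\psi_k$ for $k<n$, and that $\rho(\A)=n-1$, this rank
being attained by the flat spanned by $e_1,\dots,e_{n-1}$. On the other hand
$[e_n,[\dots,[e_2,e_1]\dots]]$ has support $\A$ and infinite order, so
$\phi_n>\psi_n$.
\end{proof}

\section{Unimodular and simply laced arrangements}
\label{sec:local}

In this section $\A$ is locally graphic. Then lines have at most three points,
planes have at most six, and a plane with six points is the arrangement of
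$K_4$. If the line through $x$ and $y$ is long, let $x*y$ be its third point.

Let $T=\{t_{ab}\}$ be a braid set of rank $r$. For a vertex $a$, write $T-a$
for the braid set on the other vertices. For a point $x\notin T$, let
$\Gamma_x$ be the graph on the vertices of $T$ in which $ab$ is an edge when
the line through $x$ and $t_{ab}$ is long. A {\em star} is a tree with one
vertex adjacent to all the others.

\begin{lem}
\label{lem:graph}
Let $x\notin T$.
\begin{description}
\item[a] If $ab$ and $bc$ are edges of $\Gamma_x$, then $ac$ is an edge of
$\Gamma_{x*t_{ab}}$ and is not an edge of $\Gamma_x$.
\item[b] If $\Gamma_x$ has a $4$-cycle, then $\A$ contains a copy of $D_4^-$.
\item[c] If some vertex of $\Gamma_x$ is adjacent to all the others, then
$S=\overline{T\cup\{x\}}$ is a braid set of rank $r+1$, and $\Gamma_y$ is a
star for every $y\in S\setminus T$.
\end{description}
\end{lem}

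\begin{proof}
In {\bf a}, the points $t_{ab},t_{bc},t_{ac},x,x*t_{ab},x*t_{bc}$ are
distinct and coplanar, so they form a copy of $K_4$. Three of its four long
lines are given, and the fourth must be $\{x*t_{ab},x*t_{bc},t_{ac}\}$.

For {\bf b}, let the edges of the cycle be $ij$ with $i\in\{1,2\}$ and
$j\in\{3,4\}$. The six points of $T$ on these vertices form a plane which does
not contain $x$, and we may represent them by the vectors $e_i-e_j$. Write
$x*t_{ij}=x+c_{ij}(e_j-e_i)$. The lines found in {\bf a} force the four
nonzero constants $c_{ij}$ to be equal. Rescale $x$ so that they are $1$, and
choose coordinates with $x=e_1+e_2$. We obtain all the $e_i\pm e_j$ except
$e_3+e_4$.

For {\bf c}, let $a$ be the given vertex. Introduce a new vertex $u$, and set
$t_{ua}=x$ and $t_{ub}=x*t_{ab}$. These points are distinct and lie outside
$T$. By the proof of {\bf a}, every triangle of the enlarged graph is a line.
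The six points on any four vertices therefore fill a plane, so disjoint edges
span a line with two points. Hence the enlarged set is a braid set, and the
claims follow.
\end{proof}

\begin{lem}
\label{lem:span}
If $r\ge2$ and $a\ne c$ are vertices, then
$\h^T_r=\sum_{b\ne a,c}[t_{ab},\h^{T-a}_{r-1}]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ss}{\bf b}, $\h^T_r$ is the multilinear part of the free Lie
algebra on the edges at $c$. It is spanned by the elements
$\ad t_{cb_r}\cdots\ad t_{cb_2}(t_{ca})$, where $b_2,\dots,b_r$ is an ordering
of the vertices other than $a$ and $c$. With $b=b_2$ we have
$[t_{cb},t_{ca}]=[t_{ab},t_{cb}]$, and $t_{ab}$ commutes with $t_{cb_i}$ for
$i\ge3$. So $t_{ab}$ can be moved to the outside.
\end{proof}

\begin{prop}
\label{prop:star}
Suppose $\A$ contains no copy of $D_4^-$. If $x\notin T$ and
$[x,\h^T_r]\ne0$, then $\Gamma_x$ is a star.
\end{prop}

\begin{proof}
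By Lemma~\ref{lem:graph}, none of the graphs $\Gamma_y$ has a triangle or a
$4$-cycle. We first show that $\Gamma_x$ is connected. Otherwise split the
vertices into two nonempty parts with no edge of $\Gamma_x$ between them. By
Lemma~\ref{lem:split}, $\h^T$ lies in the subalgebra generated by the $t_{ab}$
joining the two parts, and these commute with $x$. This settles $r\le2$.

Let $r\ge3$, argue by induction, and suppose $\Gamma_x$ is not a star. There
is a vertex $a$ such that $\Gamma_x-a$ is not a star. Indeed, if $\Gamma_x-v$
is a star with center $i$ and $\Gamma_x-i$ is also a star, then the latter has
center $v$, and there is a $4$-cycle. By induction, $[x,\h^{T-a}_{r-1}]=0$.

By Lemma~\ref{lem:span} there is a vertex $b$ such that
\[
[x,[t_{ab},w]]=[[x,t_{ab}],w]\ne0\quad\text{for some }w\in\h^{T-a}_{r-1}.
\]
Applying that lemma again with $c=b$ gives a second such vertex $b'$. In
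particular $ab$ and $ab'$ are edges of $\Gamma_x$. Put $y=x*t_{ab}$. Then
$[x,t_{ab}]=[y,x]$, so the displayed element is $-[x,[y,w]]$. Thus
$[y,w]\ne0$, and $\Gamma_y-a$ is a star by induction. This star contains the
edge $bb'$ by Lemma~\ref{lem:graph}{\bf a}. If its center were $b$, then $b$
would be adjacent in $\Gamma_y$ to all other vertices, and $\Gamma_x$ would be
a star by Lemma~\ref{lem:graph}{\bf c}. So the center is $b'$.

Let $c\notin\{a,b,b'\}$. If $bc$ were an edge of $\Gamma_x$, then $ac$ would
be an edge of $\Gamma_y$, giving the $4$-cycle $a,b,b',c$. If $ac$ were an
edge of $\Gamma_x$, then $bc$ would be an edge of $\Gamma_y$, giving the
triangle $b,b',c$. Exchanging $b$ and $b'$ excludes $b'c$ as well. So
$\{a,b,b'\}$ is a connected component of $\Gamma_x$, a contradiction.
\end{proof}

Every flat of rank at most three in a simply laced root system is a product of
systems of type $A$. So the subarrangements of $A_n$, $D_n$ and $E_n$ are
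locally graphic. Their braid sets are stable under their own reflections, and
are the subsystems of type $A$ which they contain.

\begin{lem}
\label{lem:D4}
For $\B=D_4^-$, with $\kappa_s$ the number of braid sets of rank $s$, the
coefficients of $t^4$ in $U_\B$ and $\Lambda_\kappa$ differ.
\end{lem}

\begin{proof}
The system $D_4$ has $16$ subsystems $A_2$, $12$ subsystems $A_3$, and no
$A_4$. A given root lies in $4$ of the first kind and $6$ of the second. So
$\kappa=11x+12x^2+6x^3$, and
\[
\Lambda_\kappa(t)=\frac{(1-t)^5(1-3t)^6}{(1-2t)^6}
=1-11t+43t^2-69t^3+42t^4+\cdots.
\]
Let $Q$ be the exterior algebra over $\Q$ on $\B$ modulo the quadratic
Orlik--Solomon relations. The enveloping algebra $E$ of $\h_\B\otimes\Q$ is the
quadratic dual of $Q$ \cite{SY}, and has Hilbert series $1/U_\B$. Hence
$U_\B(t)=\sum(-1)^i\dim\Tor^E_{i,j}(\Q,\Q)\,t^j$. As $E$ is quadratic,
$\Tor_{1,4}=\Tor_{2,4}=0$ and $\Tor_{4,4}\simeq Q_4^*$
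\cite[Chapter~1]{PP}. The coefficient of $t^4$ in $U_\B$ is therefore
$\dim Q_4-\dim\Tor_{3,4}$, and it suffices to prove $\dim Q_4\le40$.

Write $t_{ij}=e_i-e_j$ and $s_{ij}=e_i+e_j$, with $s_{34}$ omitted. Order the
points so that $t_{12}<t_{13}<t_{23}<t_{14}<t_{24}<t_{34}$, followed by the
five $s_{ij}$. Then $Q$ is spanned by the monomials which contain no broken
circuit coming from a long line, or from a four-element circuit with a chord.
(The relation of such a circuit follows from those of two long lines.)

Such a monomial contains at most one element from each of the sets
$\{t_{12}\}$, $\{t_{13},t_{23}\}$, $\{t_{14},t_{24},t_{34}\}$, and its
factors $s_{ij}$ have disjoint indices. In degree four there are at most
$5\cdot6=30$ with a single factor $s_{ij}$. The pair $s_{13},s_{24}$ forms a
chorded circuit with $t_{12},t_{34}$ and with $t_{23},t_{14}$. This excludes
$t_{34}$ and $t_{14}$, and leaves at most $5$ monomials. The pair
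$s_{14},s_{23}$ forms a chorded circuit with $t_{12},t_{34}$ and with
$t_{13},t_{24}$, which again leaves at most $5$. So $\dim Q_4\le40$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose $\A$ contains no copy of $D_4^-$. By Proposition~\ref{prop:star},
Lemma~\ref{lem:graph}{\bf c} and induction on the degree, the support of every
nonzero strict monomial is a braid set. By Lemmas~\ref{lem:split} and
\ref{lem:strict}, $\h$ is the direct sum of the $\h^T$ over the braid sets.
Now \eqref{eq:piece} gives the formula over $\Z$.

Conversely, suppose $\A$ contains $\B\simeq D_4^-$. By Lemma~\ref{lem:D4},
some monomial $m$ of degree at most four is nonzero in $\h_\B\otimes\Q$ and
has a support $S\subseteq\B$ which is not a braid set. By the previous
paragraph applied to $S$, we must have $S=\B$. So $m$ is nonzero in
$\h_\A\otimes\Q$, and its support in $\A$ has at least eleven points. A braid
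set of rank at most four has at most ten points. Hence $\phi_{\deg m}$ exceeds
the contribution of the braid sets, and $U_\A\ne\Lambda_\kappa$.

A simple regular matroid of rank at most three is a proper subset of the Fano
plane, and so is graphic. One of rank four has at most ten points, by Heller
\cite{He}. This gives {\bf a}. Part {\bf b} follows because $D_4$ is the only
simply laced system of rank four with more than ten positive roots.
\end{proof}

\section{Subarrangements of $B_n$}
\label{sec:B}

Let $\Sigma$ be a signed graph. The induced subgraphs $\Sigma[V]$ are closed,
so Lemma~\ref{lem:split} gives
\begin{equation}
\label{eq:vertex}
\h_\Sigma=\bigoplus_V\h(V),
\end{equation}
where $\h(V)$ is spanned by the monomials whose letters touch exactly the
vertices in $V$. This piece depends only on $\Sigma[V]$.

\begin{lem}
\label{lem:type}
Unless $V$ is a coherent clique, $\h(V)=0$. For a coherent clique, the graded
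group $\h(V)$ depends only on the type.
\end{lem}

\begin{proof}
Assume $\Sigma=\Sigma[V]$. For each $v\in V$, the piece $\h(V)$ lies in the
kernel of the retraction onto $\Sigma[V\setminus v]$. By
Lemma~\ref{lem:delete}, $\h(V)$ is unchanged if we divide by monomials which
do not touch $v$ and which commute with all edges and loops at $v$. We use
this in three ways.
\begin{enumerate}
\item If the pair $uv$ is empty, everything at $u$ commutes with everything at
$v$. So all edges and loops at $u$ may be deleted, and $\h(V)=0$. (For graphs,
this is the fiber product of \cite{KS}.)

\item If $ij$ and $jk$ are single, with signs $\epsilon$ and $\delta$, then
the edge $t_{ik}^{-\epsilon\delta}$ commutes with everything at $j$. If
present, it may be deleted.

\item If $ik$ is single and some vertex $j\in V$ has no loop, then a loop
$\ell_i$ may be deleted. If $\ell_k$ is absent, this holds because $\ell_i$
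commutes with everything at $k$. Otherwise $j\ne i,k$, and we claim that
$w=[\ell_i,\ell_k]$ commutes with every edge at $j$. This is clear for edges
missing $i$ and $k$. The edge $t_{ij}^\epsilon$ commutes with $\ell_k$. Since
$\ell_j$ is absent, $[t_{ij}^\epsilon,\ell_i]$ is zero or
$\pm[t_{ij}^+,t_{ij}^-]$, so it also commutes with $\ell_k$. Hence
$[t_{ij}^\epsilon,w]=0$, and symmetrically $[t_{kj}^\epsilon,w]=0$. Thus we
may divide by $w$. In the quotient, $\ell_i$ commutes with everything at $k$,
so we may then divide by $\ell_i$.
\end{enumerate}

By (1), assume $V$ is a clique. Apply (2) as long as possible; this only
removes edges inside blocks. Either some pair becomes empty, or each block
becomes a complete graph of single edges in which every triangle is positive.
The second outcome retains the original single edges, so it can occur only if
$V$ is coherent. Hence $\h(V)=0$ if $V$ is not coherent.

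If $V$ is coherent, change signs of coordinates so that all single edges are
positive. Then (2) removes only negative edges, and each block becomes a
positive complete graph. If $\lambda=0$, the blocks of size one have no loop,
and (3) removes the loops from the other blocks. The resulting signed graph
depends only on the type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\beta_\tau$ be the series of $\h(V)$ for a coherent clique of type
$\tau$. The product formula follows from \eqref{eq:vertex} and
Lemma~\ref{lem:type}. We show that for tame $\tau$ the group $\h(V)$ is free
with series $\Lambda_{\kappa_\tau}$, using the reduced signed graph found at
the end of the last proof.

Suppose $c\le1$. Removing the vertices one at a time, those of the block
first, gives a chain \eqref{eq:chain}. Let $v$ be the first vertex removed. By
Lemma~\ref{lem:ss}{\bf b}, the edges and loop at $v$ generate a free Lie
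algebra, and $\h(V)$ is spanned by its monomials which touch every vertex. If
$c=1$, the letters of such a monomial consist of the edge to each of the other
$p-1$ vertices of the block, one or both edges to each hub, and possibly the
loop when $\lambda=1$. This gives the first row of the table. If $c=0$, then
$v$ is a hub, and the same count gives the second row.

For the types $(0,0;p,q)$ and $(0,0;1,1,1)$ the reduced graph is a
subarrangement of $D_{|V|}$. It contains no $D_4^-$, which would require five
double pairs on four vertices. By the proof of Theorem~\ref{thm:local},
$\h(V)$ is the sum of the $\h^T$ over the braid sets $T$ touching every
vertex. Such a $T$ is either $D_3$, or a complete graph which becomes positive
after changing signs of coordinates. For type $(0,0;p,q)$ there are just two
complete graphs. For type $(0,0;1,1,1)$ there are four triangles and $D_3$
itself. This gives the last two rows.

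It remains to show that a coherent clique $V$ which is not tame contains one
on at most four vertices. We have $c\ge2$. If $\lambda=1$, every block has at
least two vertices, and single edges from two blocks span a clique of type
$(1,0;2,2)$. If $\lambda=0$, then $c+h\ge3$. Take a vertex with no loop. From
a second block take a single edge, or its only vertex if it has size one.
Finally take a vertex outside these two blocks. The resulting clique satisfies
$\lambda=0$, $c\ge2$ and $c+h\ge3$, so it is tame only if its type is
$(0,0;1,1,1)$. In that case $V$ has a fourth vertex, and adding it preserves
the three conditions.
\end{proof}

\begin{remark}
We have not computed $\beta_\tau$ for the types which are not tame, so an
explicit formula for all subarrangements of $B_n$, and for $D_n$ itself when
$n\ge4$, is not obtained here. No formula of the shape \eqref{eq:Lambda} can
cover all of them. The only type on three vertices which is not tame is
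$(0,1;1,1)$, the non-Fano arrangement. It has $\phi_3=17$ \cite{Su}, whereas
each factor $1-jt$ contributes the even number $(j^3-j)/3$ to $\phi_3$. Its
series is listed as unsolved in \cite{R}.
\end{remark}

\end{document}
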